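\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\conv}{\mathrm{Conv}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\title{Paving in symmetric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the Kadison--Singer paving problem for arbitrary fully symmetric norms. We characterize the operators which can be paved in a given norm with respect to every orthonormal basis, and the norms for which the number of blocks depends only on the accuracy. For every such norm we find the exact exponent of this dependence.
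\end{abstract}

\maketitle

\section{Introduction}

Regard bounded operators on $\ell_2$ as matrices, and let $\Delta(T)$ be the diagonal part of $T$. An {\it $r$-paving} is a map
$$\cP(T)=\sum_{c=1}^rp_cTp_c,$$
where $p_1,\ldots,p_r$ are diagonal projections (possibly zero) with sum $1$. We write $\cP^\circ=\cP-\Delta$. By the work of Anderson \cite{An}, the problem of Kadison and Singer \cite{KS} amounts to asking whether $\cP^\circ(T)$ can always be made small in the operator norm. Marcus, Spielman and Srivastava \cite{MSS} proved that it can.

The same question makes sense in other unitarily invariant norms. Let $E$ be a fully symmetric sequence space. Let $\cE$ be the ideal of operators whose singular value sequence $\mu(T)$ lies in $E$, with the norm $\|T\|_E=\|\mu(T)\|_E$. Set
$$\delta(T)=\inf_{\cP}\|\cP^\circ(T)\|_E,\quad T\in\cE,$$
where the infimum is over all pavings, and call $T$ {\it pavable} in $\cE$ if $\delta(T)=0$. Uniform pavability is measured by
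$$\pi_E(r)=\sup_{\|T\|_E\leq1,\ \Delta(T)=0}\ \inf\{\|\cP(T)\|_E:\ \cP\text{ is an $r$-paving}\}.$$
The paving problem for $E$ is to decide when $\delta$ vanishes, whether $\pi_E(r)\to0$, and at what rate. Our purpose is to answer these questions for every $E$.

The problem was taken up by Berman, Halpern, Kaftal and Weiss \cite{BHKW}, who proved that $\pi_{\ell_2}(r)\leq r^{-1/2}$ and also considered the Schatten $4$-norm. After the appearance of \cite{MSS}, Schechtman \cite{Sch} proved that $\pi_{\ell_p}(r)\to0$ for $2<p<\infty$. For the operator norm the order of $\pi_{\ell_\infty}(r)$ is $r^{-1/2}$, by the multi-paving theorem of Ravichandran and Srivastava \cite{RS} (see also \cite{LR}). To our knowledge, neither the correct order for the Schatten classes with $p\neq2,\infty$ nor a criterion for general norms has been found.

Our guide is a theorem on a different subject. Sukochev and Zanin \cite{SZ} studied when the set of functions majorized by $x$ is the closed convex hull of the rearrangements of $x$ (see also \cite{KSZ}). They showed that the obstruction is the {\it dilation functional}
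\begin{equation}\label{def phi}
\varphi(x)=\lim_{s\to\infty}\frac1s\|\sigma_s(x^*)\|_E,
\end{equation}
where $\sigma_s$ is the dilation operator. Earlier, Braverman and Mekler \cite{BM} had worked under the uniform condition
\begin{equation}\label{bm}
\lim_{s\to\infty}\frac1s\|\sigma_s\|_{E\to E}=0.
\end{equation}
The idea of \cite{SZ} is to compare averages with dilations before any norm is applied. A suitable average of $s$ rearrangements of $x$ differs from the mean value of $x$ by an error submajorized by $\frac2s\sigma_s(x^*)$. On the other hand, no finite average of rearrangements of a positive function can lower $\varphi$. A paving is an average of unitary conjugates, and we show that both statements have counterparts for pavings.

We prove (Theorem \ref{main inequality}) that every bounded operator $T$ has, for every $r$, an $r$-paving such that
\begin{equation}\label{intro inequality}
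\cP^\circ(T)\prec\prec\Big(\frac2s+\frac{80}{\sqrt r}\Big)\sigma_s\mu(T)\quad\text{for all }s\geq1.
\end{equation}
Here $\prec\prec$ is Hardy--Littlewood--P\'olya submajorization, so one paving serves all fully symmetric norms at once. For the largest singular value, \eqref{intro inequality} is the paving theorem of \cite{MSS} with the optimal order in $r$.

It follows (Theorem \ref{individual}) that, for $E\neq\ell_1$, an operator $T\in\cE$ is pavable with respect to every orthonormal basis if and only if $\varphi(\mu(T))=0$. The constant $2$ in \eqref{intro inequality} turns out to be sharp. Further (Theorem \ref{uniform}), $\pi_E(r)\to0$ if and only if \eqref{bm} holds, and in all cases
$$\lim_{r\to\infty}\frac{\log\pi_E(r)}{\log r}=-\min\Big\{\frac12,1-\frac1{p_E}\Big\},$$
where $p_E$ is the lower Boyd index. For the Schatten class with $1<p<\infty$, the number of blocks needed for accuracy $\varepsilon$ has exact order $\varepsilon^{-\max\{2,p/(p-1)\}}$.

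To prove \eqref{intro inequality} we must pave all dyadic spectral pieces of $T$ simultaneously, and there may be infinitely many of them. In \cite{RS} the number of blocks is proportional to the number of matrices. Proposition \ref{multipaving} replaces the number of matrices by the largest diagonal entry of the sum of their squares. Its proof uses the interlacing and barrier methods of \cite{MSS} and a form of the mixed determinants of \cite{BB,LR,RS}. The new point is to run the barrier argument in a box, which allows matrices of both signs. For sums of positive matrices of small trace, bounds independent of the rank are due to M.~Cohen and to Br\"and\'en \cite{Br} (see also \cite{Bo}).

Section 2 fixes the notation. Section 3 describes how $\varphi$ behaves under pavings, and Section 4 contains the main theorems. In the Appendix we deduce that the Kadison--Singer extension property holds in $\cE$ exactly when $\cE$ carries no nonzero positive singular trace.

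\section{Preliminaries}

We refer to \cite{GK} for singular values and normed ideals. The operator norm is denoted by $\|\cdot\|$ and the trace norm by $\|\cdot\|_1$. A sequence $(x_k)_{k\geq0}$ is identified with the function $\sum_kx_k\chi_{[k,k+1)}$, and $x^*$ is the decreasing rearrangement of $|x|$. For a bounded operator $T$, set
$$\mu(t,T)=\inf\{\|T-R\|:\ \rank R\leq t\},\quad t\geq0.$$
For $\lambda>0$, we have $\mu(t,T)>\lambda$ if and only if $t<\rank\chi_{(\lambda,\infty)}(|T|)$.

We write $y\prec\prec x$ if $\int_0^ty^*\leq\int_0^tx^*$ for all $t>0$. An operator in such a relation stands for its singular value function. For fixed $t$, the map $T\mapsto\int_0^t\mu(T)$ is a norm which is dominated by both $t\|T\|$ and $\|T\|_1$. Submajorization is preserved by direct sums. We shall also use the relation
\begin{equation}\label{flatten}
\Big(\frac1N\int_0^Nx^*\Big)\chi_{[0,N)}\prec\prec x.
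\end{equation}

The dilation is given by $(\sigma_sx)(t)=x(t/s)$. For integer $s$ it repeats every term of a sequence $s$ times. Whenever a norm of $E$ is applied, in particular in \eqref{def phi} and \eqref{bm}, $s$ is an integer. We have
\begin{equation}\label{dilation integral}
\int_0^t\frac1s\sigma_s(x^*)=\int_0^{t/s}x^*.
\end{equation}
Hence $\sigma_s$ preserves submajorization, and $\frac1s\sigma_s(x^*)$ decreases with $s$ in the sense of $\prec\prec$.

A nonzero Banach space $E\subseteq\ell_\infty$ is {\it fully symmetric} if every sequence $y$ submajorized by some $x\in E$ lies in $E$ and satisfies $\|y\|_E\leq\|x\|_E$. Throughout, $E$ is such a space. The completion of the finitely supported sequences in any symmetric norm is fully symmetric, so all unitarily invariant norms on finite matrices are covered. The norm is a {\it Fatou norm} if $\|x_n\|_E\to\|x\|_E$ whenever $0\leq x_n\uparrow x\in E$. The lower Boyd index $p_E\in[1,\infty]$ is defined by
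\begin{equation}\label{boyd}
\frac1{p_E}=\lim_{s\to\infty}\frac{\log\|\sigma_s\|_{E\to E}}{\log s}=\inf_{s\geq2}\frac{\log\|\sigma_s\|_{E\to E}}{\log s}.
\end{equation}
Thus \eqref{bm} means that $p_E>1$.

An $r$-paving is the same as a colouring of the basis vectors in $r$ colours. If $u=\sum_ce^{2\pi ic/r}p_c$, then
\begin{equation}\label{average}
\cP(T)=\frac1r\sum_{l=0}^{r-1}u^lTu^{-l}.
\end{equation}
Both $\cP(T)$ and $\Delta(T)$ are submajorized by $T$. The map $\cP^\circ$ commutes with left and right multiplication by diagonal operators.

A polynomial $g(z_1,\ldots,z_n)$ is {\it stable} if it does not vanish when all $z_a$ lie in the open upper half-plane. Factoring $g$ in the variable $z_b$ shows that at such points
\begin{equation}\label{pick}
\im\frac{\partial_bg}{g}\leq0.
\end{equation}
By Hurwitz's theorem, giving real values to some of the variables of a stable polynomial produces either a stable polynomial or zero.

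\section{The dilation functional and pavings}

By \eqref{dilation integral}, the expression under the limit in \eqref{def phi} decreases with $s$, so the limit exists. For $T\in\cE$ we write $\varphi(T)=\varphi(\mu(T))$. The first two lemmas are operator versions of facts from \cite[Section 3]{SZ}.

\begin{lem}\label{phi basic}
The functional $\varphi$ has the following properties.
\begin{enumerate}[i)]
\item It is a seminorm on $\cE$, and $\varphi(T)\leq\|T\|_E$.
\item It is monotone with respect to $\prec\prec$, and $\varphi(\frac1r\sigma_rx)=\varphi(x)$.
\item If $E\neq\ell_1$, then $\|\chi_{[0,N)}\|_E=o(N)$, and $\varphi$ vanishes on the closure in $\cE$ of the finite rank operators. In particular, it vanishes on the trace class.
\item If $\varphi(T)>0$, then $T$ is compact.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion i) holds because $\sigma_s\mu(T)=\mu(T^{\oplus s})$. Assertion ii) follows from \eqref{dilation integral} and the identity $\sigma_s\sigma_r=\sigma_{sr}$.

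The sequence $\|\chi_{[0,N)}\|_E/N$ decreases to some $c\geq0$. By \eqref{flatten}, $\|x\|_E\geq c\int_0^Nx^*$ for all $N$. So $c>0$ forces $E=\ell_1$. If $c=0$, then $\varphi$ vanishes on rank one operators, and iii) follows from i).

If $\cE$ contains a noncompact operator, then $E$ contains the constant sequence $1$. In this case $\|\sigma_sx\|_E\leq\|x\|_\infty\|1\|_E$, and so $\varphi=0$. This proves iv).
\end{proof}

\begin{lem}\label{phi constant}
If $T\in\cE$ is positive and compact and $\cP$ is an $r$-paving, then
$$\frac1r\sigma_r\mu(T)\prec\prec\cP(T)\prec\prec T.$$
Consequently, $\varphi(\cP(T))=\varphi(T)$.
\end{lem}

\begin{proof}
Let $e$ be a projection of rank at most $k$ with $\Tr(eT)=\int_0^k\mu(T)$. With $u$ as in \eqref{average}, let $f$ be the supremum of the projections $u^leu^{-l}$, $0\leq l<r$. Then $\rank f\leq rk$. Since $T\geq0$,
$$\int_0^{rk}\mu(\cP(T))\geq\Tr(f\cP(T))=\frac1r\sum_{l=0}^{r-1}\Tr(fu^lTu^{-l})\geq\int_0^k\mu(T).$$
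Thus $\int_0^t\mu(\cP(T))\geq\int_0^{t/r}\mu(T)$ when $t$ is a multiple of $r$. Between consecutive multiples the left side is concave and the right side is affine, so the inequality holds for all $t$. It remains to use \eqref{dilation integral} and Lemma \ref{phi basic} ii).
\end{proof}

\begin{lem}\label{delta seminorm}
The functional $\delta$ is a seminorm on $\cE$, and $\delta(T^*)=\delta(T)\leq2\|T\|_E$. Also, $\pi_E(r)\leq1$ and $\pi_E(r_1r_2)\leq\pi_E(r_1)\pi_E(r_2)$.
\end{lem}

\begin{proof}
The composition of an $r_1$-paving $\cP_1$ and an $r_2$-paving $\cP_2$ is an $r_1r_2$-paving. This gives the last inequality. Subadditivity of $\delta$ follows from
$$(\cP_1\cP_2)^\circ(T_1+T_2)=\cP_2(\cP_1^\circ(T_1))+\cP_1(\cP_2^\circ(T_2)).$$
The other assertions are immediate.
\end{proof}

Let $J_N$ be the $N\times N$ matrix with all entries equal to $1/N$. It is a projection of rank one.

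\begin{lem}\label{flat block}
If $N>r$ and $\cP$ is an $r$-paving, then
$$\Big(1-\frac rN\Big)\frac1r\chi_{[0,r)}\prec\prec\cP^\circ(J_N),\qquad\|\cP^\circ(J_N)\|_1\geq2\Big(1-\frac rN\Big).$$
\end{lem}

\begin{proof}
A colour class with $m\geq1$ elements contributes the eigenvalue $(m-1)/N$ once and the eigenvalue $-1/N$ with multiplicity $m-1$. So there are at most $r$ positive eigenvalues, and their sum is at least $1-r/N$. The first assertion follows from \eqref{flatten}. The second holds because the trace is zero.
\end{proof}

\section{Main results}

The upper estimates rest on the following proposition. The bound in it does not depend on the number of matrices.

\begin{prop}\label{multipaving}
Let $\kappa,v>0$. Let $B_1,\ldots,B_N$ be Hermitian $n\times n$ matrices with zero diagonal such that
\begin{equation}\label{variance}
\|B_j\|\leq\kappa\quad(1\leq j\leq N),\qquad\sum_{j=1}^N(B_j^2)_{aa}\leq v\quad(1\leq a\leq n).
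\end{equation}
For every $r$ there is an $r$-paving $\cP$ such that
$$\lambda_{\max}(\cP(B_j))\leq2\sqrt{\frac vr}+\frac{2\kappa}r,\quad1\leq j\leq N.$$
\end{prop}

We prepare the proof with four lemmas. Let $B=(B_1,\ldots,B_N)$ be any tuple of Hermitian $n\times n$ matrices. Put $Z=\mathrm{diag}(z_1,\ldots,z_n)$ and
$$f_B(z)=\prod_{j=1}^N\det(1+ZB_j),\qquad F_B(x)=\prod_{a=1}^n(x-\partial_a)f_B\Big|_{z=0}.$$
Let $B_j[S]$ be the principal submatrix on a set $S$. Expanding each determinant in principal minors, we obtain
\begin{equation}\label{expansion}
F_B(x)=\sum_{S_1,\ldots,S_N}x^{n-|S_1|-\cdots-|S_N|}\prod_{j=1}^N\det(-B_j[S_j]).
\end{equation}
The sum is over pairwise disjoint, possibly empty, subsets of $\{1,\ldots,n\}$. In particular, $F_B$ is real and monic of degree $n$.

\begin{lem}\label{real rooted}
For $0\leq k\leq n$, the polynomial $\prod_{a\leq k}(x-\partial_a)f_B$ is stable in the variables $(x,z)$. All roots of $F_B$ are real.
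\end{lem}

\begin{proof}
If all $\im z_a>0$, then $Z^{-1}+B_j$ has negative definite imaginary part and is therefore invertible. So $f_B$ is stable. If $g(x,z)$ is stable, then so is $(x-\partial_a)g=g\cdot(x-\partial_ag/g)$, by \eqref{pick}. This proves the first assertion. Setting $z=0$, we see that the nonzero real polynomial $F_B$ is stable. Hence its roots are real.
\end{proof}

We write $\rho(F)$ for the largest root of a real-rooted polynomial $F$. The next lemma is the interlacing principle of \cite{MSS} in the form we need.

\begin{lem}\label{interlacing}
Let $p\mapsto F_p$ be an affine map from a convex set into the monic real-rooted polynomials of degree $n$. If $p$ is a convex combination of $p_1,\ldots,p_m$, then $\rho(F_p)\geq\min_i\rho(F_{p_i})$.
\end{lem}

\begin{proof}
By induction it suffices to take $m=2$. Suppose that $\rho(F_p)<y<\min_i\rho(F_{p_i})$. The largest root is continuous, so it equals $y$ at a point of the segment $[p_1,p_2]$ on each side of $p$. The affine function $q\mapsto F_q(y)$ then vanishes at two points of the segment, and hence at $p$. This contradicts $\rho(F_p)<y$.
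\end{proof}

A comparison of the following kind is also used in \cite{RS}.

\begin{lem}\label{domination}
If all $B_j$ have zero diagonal, then $\lambda_{\max}(B_j)\leq\rho(F_B)$ for every $j$.
\end{lem}

\begin{proof}
We claim that replacing the $a$-th row and column of one matrix $B_l$ by zeros does not increase $\rho(F_B)$. We may assume that this row is nonzero. Multiply the row and the column by $\sqrt s$, where $s\geq0$, and let $F_s$ be the resulting polynomial. By \eqref{expansion}, $F_s$ is affine in $s$.

The coefficients of $x^{n-1}$ and $x^{n-2}$ in \eqref{expansion} show that, for a tuple with zero diagonals, the roots have sum $0$ and sum of squares $\sum_j\Tr(B_j^2)$. Hence $\rho(F_s)\to\infty$ as $s\to\infty$. For large $s$, Lemma \ref{interlacing} gives
$$\rho(F_1)\geq\min\{\rho(F_0),\rho(F_s)\}=\rho(F_0),$$
as claimed.

Applying the claim repeatedly, we replace all matrices other than $B_j$ by zero. The polynomial \eqref{expansion} then becomes $\det(x-B_j)$.
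\end{proof}

\begin{lem}\label{barrier}
If all $B_j$ have zero diagonal and \eqref{variance} holds, then $\rho(F_B)\leq2\sqrt v+2\kappa$.
\end{lem}

\begin{proof}
Fix $x>2\sqrt v+2\kappa$. Put $t=(\kappa+\sqrt v)^{-1}$ and $I=[-t,1/\kappa)$. Define real polynomials $g_k(z_{k+1},\ldots,z_n)$ by
$$g_0=f_B,\qquad g_k=(x-\partial_k)g_{k-1}\big|_{z_k=0}.$$
Then $g_n=F_B(x)$. It suffices to prove the following two assertions for $0\leq k\leq n$.
\begin{enumerate}[(a)]
\item $g_k>0$ on $I^{n-k}$.
\item $(\partial_bg_k/g_k)(-t,\ldots,-t)\leq\sqrt v$ for all $b>k$.
\end{enumerate}

Let $k=0$. On $I^n$ we have $\|ZB_j\|<1$, so $f_B$ has no zeros there. Since $f_B(0)=1$, (a) holds. Next,
$$B_j(1-tB_j)^{-1}=B_j+tB_j^2(1-tB_j)^{-1}\leq B_j+\frac t{1-t\kappa}B_j^2.$$
Therefore
$$\frac{\partial_bf_B}{f_B}(-t,\ldots,-t)=\sum_j\big(B_j(1-tB_j)^{-1}\big)_{bb}\leq\frac{tv}{1-t\kappa}=\sqrt v,$$
which is (b).

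Suppose that (a) and (b) hold for $g=g_{k-1}$. Since $g\neq0$, it is stable by Lemma \ref{real rooted}. Put $\Phi_b=\partial_bg/g$. Fix all variables but one at points of $I$, and let $\psi(s)$ be $\Phi_b$ as a function of the remaining variable. This is a real rational function without poles in $I$. By \eqref{pick} and continuity, $\im\psi\leq0$ in the upper half-plane. Such a rational function has the form
$$\psi(s)=\beta-\gamma s+\sum_l\frac{c_l}{s-\lambda_l},\qquad\beta\in\mathbb R,\quad\gamma\geq0,\quad c_l>0,\quad\lambda_l\in\mathbb R\setminus I.$$
In particular, $\psi$ is non-increasing on $I$. Moreover,
$$-\psi'(0)=\gamma+\sum_l\frac{c_l}{\lambda_l^2},\qquad\psi(-t)-\psi(0)=\gamma t+\sum_l\frac{c_lt}{\lambda_l(\lambda_l+t)}.$$
All terms here are non-negative, because either $\lambda_l<-t$ or $\lambda_l\geq1/\kappa$. The ratio of the $l$-th terms is $1/t+1/\lambda_l\leq1/t+\kappa$. Hence
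\begin{equation}\label{secant}
0\leq-\psi'(0)\leq\Big(\frac1t+\kappa\Big)(\psi(-t)-\psi(0)).
\end{equation}

By (b) and monotonicity in each variable, $\Phi_k\leq\sqrt v$ on the whole box $I^{n-k+1}$. So on this box
\begin{equation}\label{gap}
x-\Phi_k>\sqrt v+2\kappa=\frac1t+\kappa.
\end{equation}
Since $g_k=g\cdot(x-\Phi_k)|_{z_k=0}$, assertion (a) holds for $g_k$.

For $b>k$, let $\psi(s)=\Phi_b(s,-t,\ldots,-t)$. Using $\partial_b\Phi_k=\partial_k\Phi_b$, and then \eqref{secant} and \eqref{gap}, we obtain
$$\frac{\partial_bg_k}{g_k}(-t,\ldots,-t)=\psi(0)+\frac{-\psi'(0)}{x-\Phi_k(0,-t,\ldots,-t)}\leq\psi(-t)\leq\sqrt v.$$
This is (b) for $g_k$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{multipaving}]
Attach to each index $a$ a probability vector $\theta_a=(\theta_{a1},\ldots,\theta_{ar})$, and put $D_c=\mathrm{diag}(\theta_{1c},\ldots,\theta_{nc})$. Let $F_\theta$ be the polynomial \eqref{expansion} of the $rN$ matrices
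$$D_c^{1/2}B_jD_c^{1/2},\quad1\leq c\leq r,\ 1\leq j\leq N.$$
The principal minor of such a matrix on $S$ equals $\det B_j[S]\prod_{a\in S}\theta_{ac}$. The sets in \eqref{expansion} are disjoint, so $F_\theta$ is affine in each vector $\theta_a$ separately.

Start with $\theta_{ac}=1/r$. The tuple then consists of $r$ copies of each $B_j/r$, and it satisfies \eqref{variance} with $\kappa/r$ and $v/r$ in place of $\kappa$ and $v$. By Lemma \ref{barrier},
$$\rho(F_\theta)\leq2\sqrt{v/r}+2\kappa/r.$$
By Lemma \ref{interlacing}, we can replace $\theta_1,\ldots,\theta_n$ one after another by vertices of the simplex without increasing $\rho(F_\theta)$. At the end the $D_c$ are diagonal projections $p_c$ with sum $1$. Lemma \ref{domination} gives $\lambda_{\max}(p_cB_jp_c)\leq\rho(F_\theta)$ for all $c$ and $j$.
\end{proof}

\begin{cor}\label{infinite multipaving}
Let $(A_j)$ be a countable family of operators on $\ell_2$. Suppose that $\|A_j\|\leq\kappa$ for all $j$ and $\sum_j(A_j^*A_j+A_jA_j^*)_{aa}\leq v$ for all $a$. For every $r$ there is an $r$-paving $\cP$ such that
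$$\|\cP^\circ(A_j)\|\leq4\sqrt{\frac vr}+\frac{8\kappa}r\quad\text{for all }j.$$
\end{cor}

\begin{proof}
Enumerate the family and fix $n$. For $j\leq n$, let $C_j$ be the upper left $n\times n$ corner of $A_j-\Delta(A_j)$. The matrices $\pm\re C_j$ and $\pm\im C_j$ are Hermitian, have zero diagonal and have norm at most $2\kappa$. The sum of their squares is $\sum_j(C_j^*C_j+C_jC_j^*)$. Its diagonal entries are at most $v$, because $C_j$ is obtained from $A_j$ by deleting entries. Proposition \ref{multipaving} gives a colouring of the first $n$ indices for which $\|\cP(C_j)\|\leq4\sqrt{v/r}+8\kappa/r$, $j\leq n$.

As $n\to\infty$, a subsequence of these colourings converges pointwise. For the limit colouring, every finite corner of every $\cP^\circ(A_j)$ satisfies the required bound.
\end{proof}

We can now bound the error of a paving by dilations. The first estimate below is used for individual operators, and the second gives the rates.

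\begin{thm}\label{main inequality}
Let $r\geq1$ be an integer, $L=\lfloor\log_2r\rfloor$ and $w_i=1+\min\{i,L-i\}$. For every bounded operator $T$ on $\ell_2$ there is an $r$-paving $\cP$ which satisfies both
\begin{equation}\label{first estimate}
\cP^\circ(T)\prec\prec\Big(\frac2s+\frac{80}{\sqrt r}\Big)\sigma_s\mu(T)\quad\text{for all }s\geq1
\end{equation}
and
\begin{equation}\label{second estimate}
\cP^\circ(T)\prec\prec\frac{320}{\sqrt r}\sum_{i=0}^Lw_i2^{-i/2}\sigma_{2^i}\mu(T).
\end{equation}
\end{thm}

\begin{proof}
For $j\in\mathbb Z$, let $e_j$ and $f_j$ be the spectral projections of $|T|$ and $|T^*|$ for the interval $(2^{j-1},2^j]$. Put $T_j=2^{-j}Te_j$. Then $T=\sum_j2^jT_j$ in the operator norm, $T_j^*T_j\leq e_j$ and $T_jT_j^*\leq f_j$. Let
$$n_j=\sum_{l\geq j}\rank e_l=\sum_{l\geq j}\rank f_l\in[0,\infty].$$
We have $t<n_j$ if and only if $2^{j-1}<\mu(t,T)$. Therefore
\begin{equation}\label{layers}
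\sum_j2^j\chi_{[0,n_j)}\leq4\mu(T).
\end{equation}

{\it Choice of the paving.} Set
$$d_j(a)=\tfrac12(e_j+f_j)_{aa},\qquad h_j(a)=\sum_{l\geq j}d_l(a).$$
Then $h_j(a)\leq1$ and $\sum_ah_j(a)=n_j$. For $0\leq i\leq L$, let $q_{ij}$ be the diagonal projection onto $\{a:\ h_j(a)\leq2^{-i}\}$. Thus
\begin{equation}\label{corank}
q_{0j}=1,\qquad\rank(1-q_{ij})\leq2^in_j.
\end{equation}
Consider the operators
$$A_{ij}=2^{i/2}w_i^{-1}q_{ij}T_jq_{ij},\quad0\leq i\leq L,\ j\in\mathbb Z.$$
Their norms are at most $\sqrt r$. For fixed $a$ and $i$, the sum of $d_j(a)$ over those $j$ for which $h_j(a)\leq2^{-i}$ is at most $2^{-i}$, by the definition of $h_j$. Hence
$$\sum_{i,j}(A_{ij}^*A_{ij}+A_{ij}A_{ij}^*)_{aa}\leq\sum_{i=0}^L\frac{2^i}{w_i^2}\sum_{j:\,h_j(a)\leq2^{-i}}2d_j(a)\leq2\sum_{i=0}^Lw_i^{-2}\leq9.$$
Corollary \ref{infinite multipaving} gives an $r$-paving with $\|\cP^\circ(A_{ij})\|\leq20/\sqrt r$ for all $i,j$. Writing $X_j=\cP^\circ(T_j)$, we have
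\begin{equation}\label{compressed}
\|q_{ij}X_jq_{ij}\|\leq\alpha_i:=\frac{20}{\sqrt r}w_i2^{-i/2}.
\end{equation}
In particular, $\|X_j\|\leq\alpha_0=20/\sqrt r$.

{\it Proof of \eqref{first estimate}.} Fix $t>0$ and put $\lambda=\mu(t/s,T)$. If $\lambda>0$, choose $m$ with $2^{m-1}<\lambda\leq2^m$ and put $T'=\sum_{j>m}2^jT_j$. If $\lambda=0$, put $T'=T$. In both cases $\rank T'\leq t/s$, and
$$\|T'\|_1\leq\int_0^{t/s}\mu(T),\qquad\|\cP^\circ(T-T')\|\leq4\lambda\alpha_0.$$
Since $t\lambda\leq s\int_0^{t/s}\mu(T)$, it follows that
$$\int_0^t\mu(\cP^\circ(T))\leq2\|T'\|_1+\frac{80t\lambda}{\sqrt r}\leq\Big(2+\frac{80s}{\sqrt r}\Big)\int_0^{t/s}\mu(T).$$
By \eqref{dilation integral}, this is \eqref{first estimate}.

{\it Proof of \eqref{second estimate}.} By \eqref{corank}, the operator $X_j-q_{ij}X_jq_{ij}$ has rank at most $2^{i+1}n_j$. So \eqref{compressed} gives $\mu(t,X_j)\leq\alpha_i$ for $t\geq2^{i+1}n_j$. We also have $\mu(t,X_j)\leq\alpha_0$ for all $t$. Hence, on the interval $[0,2^{L+2}n_j)$,
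$$\mu(X_j)\leq y_j:=\sum_{i=0}^L\alpha_i\chi_{[0,2^{i+2}n_j)}.$$
If $n_j$ is finite, the integral of $y_j$ over this interval is at least
$$\alpha_L2^{L+2}n_j=80\sqrt{2^L/r}\,n_j\geq2n_j\geq\|X_j\|_1.$$
Thus $X_j\prec\prec y_j$ in all cases. The functions $y_j$ are non-increasing, so we may sum over $j$. Using \eqref{layers}, we obtain
$$\cP^\circ(T)\prec\prec\sum_j2^jy_j\leq4\sum_{i=0}^L\alpha_i\sigma_{2^{i+2}}\mu(T).$$
Finally, $\sigma_{2^{i+2}}\mu(T)\prec\prec4\sigma_{2^i}\mu(T)$ by \eqref{dilation integral}.
\end{proof}

\subsection{The case of a single operator}

A change of orthonormal basis replaces $T$ by $UTU^*$ with $U$ unitary.

\begin{thm}\label{individual}
Let $E\neq\ell_1$ be fully symmetric and let $T\in\cE$.

$(a)$ The following conditions are equivalent.
\begin{enumerate}[i)]
\item $UTU^*$ is pavable in $\cE$ for every unitary $U$.
\item $\varphi(T)=0$.
\end{enumerate}

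$(b)$ We have $\delta(UTU^*)\leq2\varphi(T)$ for every unitary $U$. If $T$ is normal, then $\delta(UTU^*)\geq\varphi(T)$ for some $U$. If $T$ is normal and the norm of $E$ is a Fatou norm, then $\delta(UTU^*)=2\varphi(T)$ for some $U$.
\end{thm}

\begin{proof}
$(b)$ Take norms in \eqref{first estimate}, let $r\to\infty$, and then let $s\to\infty$. This gives $\delta\leq2\varphi$ on $\cE$, which proves the first assertion.

Let $T$ be normal. We may assume that $\varphi(T)>0$. By Lemma \ref{phi basic}, $T$ is compact and has infinite rank. Replace an infinite summable subsequence of its nonzero eigenvalues by zeros. This is a trace class perturbation. Since $\delta$ and $\varphi$ are seminorms and $\delta\leq2\varphi$, Lemma \ref{phi basic} iii) shows that it changes neither $\varphi(T)$ nor any $\delta(UTU^*)$. So we may assume that the kernel of $T$ is infinite dimensional.

Let $(\lambda_k)_{k\geq0}$ be the nonzero eigenvalues, ordered so that $x=(|\lambda_k|)$ is non-increasing. For any integers $N_k\geq2$, the operator $T$ is unitarily equivalent to
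$$S=\bigoplus_{k\geq0}\lambda_kJ_{N_k}.$$

First choose $N_k$ so that $\sum_kx_k\|\chi_{[0,N_k)}\|_E/N_k<\infty$. Then $\Delta(S)$ is a limit in $\cE$ of finite rank operators, so $\varphi(\Delta(S))=0$. For every paving we have $|\cP(S)|=\cP(|S|)$. By Lemma \ref{phi constant},
$$\|\cP^\circ(S)\|_E\geq\varphi(\cP^\circ(S))=\varphi(\cP(|S|))=\varphi(T).$$
This proves the second assertion.

Now let the norm be a Fatou norm. Since $\frac1N\|\sigma_Nx\|_E\geq\varphi(x)$, there are integers $0=m_1<m_2<\cdots$ such that
$$\frac1N\|\sigma_N(x\chi_{[0,m_N)})\|_E\geq\varphi(x)-\frac1N,\quad N\geq2.$$
This time put $N_k=N$ for $m_{N-1}\leq k<m_N$. Let $\cP$ be an $r$-paving and let $r<M<N$. For $m_M\leq k<m_N$, the $k$-th block of $\cP^\circ(S)$ has size at most $N$. By Lemma \ref{flat block}, its trace norm is at least $2(1-r/M)x_k$. Applying \eqref{flatten} to each of these blocks and taking the direct sum, we obtain
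$$2\Big(1-\frac rM\Big)\frac1N\sigma_N(x\chi_{[m_M,m_N)})\prec\prec\cP^\circ(S).$$
Therefore
$$\|\cP^\circ(S)\|_E\geq2\Big(1-\frac rM\Big)\Big(\varphi(x)-\frac1N-\frac1N\|\sigma_N(x\chi_{[0,m_M)})\|_E\Big).$$
The last term tends to $0$ as $N\to\infty$, by Lemma \ref{phi basic} iii). Letting $N\to\infty$ and then $M\to\infty$, we get $\delta(S)\geq2\varphi(T)$.

$(a)$ The implication ii)$\Rightarrow$i) is contained in $(b)$. Suppose that $\varphi(T)>0$. Then $\varphi(A)>0$ for $A=\re T$ or for $A=\im T$. By $(b)$, $\delta(UAU^*)>0$ for some $U$. By Lemma \ref{delta seminorm}, $\delta(UTU^*)\geq\delta(UAU^*)>0$.
\end{proof}

\begin{rem}\label{trace class}
The space $\ell_1$ has to be excluded. Finite matrices are pavable and are dense in the trace class, so every trace class operator is pavable in the trace norm. However, $\varphi(T)=\|T\|_1$ in this case.
\end{rem}

\subsection{The case of a fixed number of blocks}

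\begin{thm}\label{uniform}
Let $E$ be fully symmetric. With $L$ and $w_i$ as in Theorem \ref{main inequality},
\begin{equation}\label{two sided}
\max\Big\{\frac1{6\sqrt r},\frac{\|\sigma_r\|_{E\to E}}{2r}\Big\}\leq\pi_E(r)\leq\frac{320}{\sqrt r}\sum_{i=0}^Lw_i2^{-i/2}\|\sigma_{2^i}\|_{E\to E}.
\end{equation}
Moreover, the following assertions hold.
\begin{enumerate}[i)]
\item $\displaystyle\lim_{r\to\infty}\frac{\log\pi_E(r)}{\log r}=-\min\Big\{\frac12,1-\frac1{p_E}\Big\}$.
\item If \eqref{bm} holds, then $\pi_E(r)\to0$. Otherwise, $\pi_E(r)=1$ for all $r$.
\end{enumerate}
\end{thm}

\begin{proof}
The upper bound follows from \eqref{second estimate}.

Let $W$ be the unitary Fourier matrix of size $2r$, and let $T=W-\Delta(W)$. Then
$$\|T\|_E\leq2\|\chi_{[0,2r)}\|_E\leq4\|\chi_{[0,r)}\|_E.$$
Given an $r$-paving, refine it by splitting every colour class into pairs and at most one singleton. At least $r$ indices lie in pairs, and each pair contributes two singular values equal to $(2r)^{-1/2}$. Refinement does not increase the norm, so $\|\cP(T)\|_E\geq(2r)^{-1/2}\|\chi_{[0,r)}\|_E$. Hence $\pi_E(r)\geq1/(4\sqrt{2r})\geq1/(6\sqrt r)$.

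Next let $0\leq x\in E$ and $N>r$. Put $S=\bigoplus_kx_kJ_N$ and $T=S-\Delta(S)$, so that $\|T\|_E\leq2\|x\|_E$. By Lemma \ref{flat block}, every $r$-paving satisfies
$$\Big(1-\frac rN\Big)\frac1r\sigma_rx\prec\prec\cP(T).$$
Letting $N\to\infty$ and taking the supremum over $x$ completes the proof of \eqref{two sided}.

i) By \eqref{boyd}, for every $\eta>0$ there is $C_\eta$ such that
$$s^{1/p_E}\leq\|\sigma_s\|_{E\to E}\leq C_\eta s^{1/p_E+\eta}.$$
Put $\gamma=\min\{\frac12,1-\frac1{p_E}\}$. Then \eqref{two sided} gives
$$\tfrac16r^{-\gamma}\leq\pi_E(r)\leq320\,C_\eta(L+1)^2r^{-\gamma+\eta},$$
and the assertion follows.

ii) If \eqref{bm} holds, then $\gamma>0$ and i) applies. Otherwise $p_E=1$, and \eqref{two sided} gives $\pi_E\geq\frac12$. By Lemma \ref{delta seminorm}, $\pi_E(r)^k\geq\pi_E(r^k)\geq\frac12$ for all $k$. Hence $\pi_E(r)=1$.
\end{proof}

For general $E$, Theorem \ref{uniform} determines $\pi_E(r)$ up to a factor $r^{o(1)}$. In the following cases we obtain the exact order, with constants depending only on $E$.

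\begin{cor}\label{schatten}
If $p_E>2$, then $\pi_E(r)\asymp r^{-1/2}$. If $\|\sigma_s\|_{E\to E}\asymp s^{1/p}$ with $1\leq p<2$, then $\pi_E(r)\asymp r^{1/p-1}$. In particular,
$$\pi_{\ell_p}(r)\asymp r^{-\min\{1/2,\,1-1/p\}},\quad1\leq p\leq\infty.$$
The same order holds for the Lorentz spaces $\ell_{p,q}$ with $1<p<\infty$, $p\neq2$, $1\leq q\leq\infty$.
\end{cor}

\begin{proof}
In the first case the sum in \eqref{two sided} is bounded, because $w_i\leq1+i$. In the second case it is $O(r^{1/p-1/2})$, because $w_i\leq1+L-i$. The lower bounds are in \eqref{two sided}. For $\ell_p$ and $\ell_{p,q}$ we have $\|\sigma_s\|\asymp s^{1/p}$.

The remaining estimate $\pi_{\ell_2}(r)\leq r^{-1/2}$ is that of \cite{BHKW}. It holds because a uniformly random colouring keeps each off-diagonal entry with probability $1/r$.
\end{proof}

\begin{rem}
For a fixed $1<p<2$, the upper bound for $\ell_p$ can also be obtained by interpolating the random paving between the trace class and the Hilbert--Schmidt class. For $p>2$, a typical random paving has the wrong order. On a direct sum of many copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ it reduces the norm only by a factor close to $r^{-1/p}$.
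\end{rem}

\section{Appendix}

\subsection{An application to extensions of functionals}

Let $\mathcal U$ be the group of diagonal unitaries. Call a bounded functional $f$ on $\cE$ {\it central} if $f(uTu^*)=f(T)$ for all $u\in\mathcal U$ and $T\in\cE$. A state on $B(\ell_2)$ which is pure on the diagonal is central. Thus condition iii) below is a version for $\cE$ of the Kadison--Singer extension property, while ii) is the relative Dixmier property. A {\it singular trace} is a unitarily invariant linear functional which vanishes on the finite rank operators.

\begin{cor}\label{extension}
For a fully symmetric space $E$, the following conditions are equivalent.
\begin{enumerate}[i)]
\item Every $T\in\cE$ is pavable in $\cE$.
\item For every $T\in\cE$, the closure in $\cE$ of $\conv\{uTu^*:\ u\in\mathcal U\}$ contains $\Delta(T)$.
\item Every bounded functional on $\Delta(\cE)$ has exactly one central extension to $\cE$.
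\item Either $E=\ell_1$ or $\varphi=0$.
\item There is no nonzero positive singular trace on $\cE$.
\end{enumerate}
\end{cor}

\begin{proof}
The implication i)$\Rightarrow$ii) follows from \eqref{average}. If $g$ is a bounded functional on $\Delta(\cE)$, then $g\circ\Delta$ is a central extension of $g$. Under ii), every central $f$ satisfies $f=f\circ\Delta$. Thus ii)$\Rightarrow$iii).

Assume iii). If $u\in\mathcal U$ has finite spectrum, the paving by its spectral projections annihilates $S-uSu^*$ for every $S\in\cE$. By continuity, $\delta(S-uSu^*)=0$ for all $u\in\mathcal U$. Given $T$, the Hahn--Banach theorem provides a functional $f$ with $|f|\leq\delta$ and $f(T)=\delta(T)$. This functional is central and vanishes on $\Delta(\cE)$. Hence $f=0$, and i) follows.

The equivalence of i) and iv) follows from Theorem \ref{individual} and Remark \ref{trace class}. Finally, Sukochev and Zanin \cite{SZ2} proved that a symmetrically normed ideal of compact operators carries a nonzero positive singular trace if and only if it is not the trace class and $\lim_s\frac1s\|T^{\oplus s}\|_E>0$ for some $T$ in it. This is the equivalence of iv) and v) when $E\subseteq c_0$. Otherwise $\cE=B(\ell_2)$, and both conditions hold.
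\end{proof}

\subsection{Orlicz ideals and the Dixmier ideal}

Let $M$ be an Orlicz function with $M(t)/t\to0$ as $t\to0$. As in the case of function spaces \cite{SZ}, $\varphi$ vanishes on $\ell_M$. Indeed, let $x\in\ell_M$ and $\varepsilon>0$. The series $\sum_ksM(|x_k|/(\varepsilon s))$ converges for large $s$, and its terms decrease to $0$ as $s\to\infty$. So its sum is eventually at most $1$, which means that $\frac1s\|\sigma_sx\|_{\ell_M}\leq\varepsilon$. Thus every operator in the Orlicz ideal is pavable, whether or not the ideal is separable. By Theorem \ref{uniform}, the number of blocks can be chosen independently of the operator exactly when $p_{\ell_M}>1$.

The Dixmier ideal corresponds to the Fatou norm
$$\|x\|_E=\sup_{n\geq1}\frac1{\log(1+n)}\int_0^nx^*.$$
For $x=(1/(k+1))_{k\geq0}$, formula \eqref{dilation integral} gives $\frac1s\|\sigma_sx\|_E\geq1$ for all $s$. By Theorem \ref{individual}, there is a positive operator $T$ with $\mu(T)=x$ such that
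$$\|\cP^\circ(T)\|_E\geq2\varphi(x)\geq2$$
for every paving $\cP$. So the paving theorem fails in the Dixmier ideal. The same example shows that the constant $2$ in \eqref{first estimate} cannot be lowered, whatever constant replaces $80$.

\end{document}
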